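# Dynamic Complexity of Regular Languages with a Single Quantifier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under changes of single letters, every regular language can be maintained with unary auxiliary relations and update formulas with quantifier prefix $\exists^*\forall^*$. Which regular languages remain if the universal quantifiers are taken away? Barloy, Tschirbs, Vortmeier and Zeume left this question open.

We show that all of them remain, and that one existential quantifier per update formula is enough. The proof replaces universal quantification by modular counters for minimal infixes. Trees behave differently: with unary auxiliary relations, $\exists^*\forall^*$-updates maintain every regular tree language, whereas existential updates fail for a first-order definable one.

## 1. Introduction

Consider a word whose positions are empty or carry a letter, and are rewritten one at a time. To keep track of whether it contains the factor $aa$, one can recompute a bit $q$ after each change:

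$$\textbf{on change } \mathrm{set}_\sigma(p) \textbf{ update } q \textbf{ as } \exists x\exists y\forall z\,\big(x<y\wedge W_a(x)\wedge W_a(y)\wedge(x<z<y\to \mathrm{Empty}(z))\big).$$

The universal quantifier says that no letter lies between the two occurrences of $a$. One may try to avoid it by storing information about the surroundings of each position. But that information must then be updated without universal quantifiers too.

Such trade-offs are studied in the dynamic complexity framework of Patnaik and Immerman [PI97]. For regular languages, two resources have received most attention: the arity of the auxiliary relations and the quantifiers of the update formulas. Gelade, Marquardt and Schwentick showed that no quantifiers are needed if binary relations are available [GMS12]. Hesse showed that unary relations suffice if all of first-order logic is available [Hes03].

Barloy, Tschirbs, Vortmeier and Zeume recently examined the unary case in detail [BTVZ26]. They proved the following.

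- Formulas with prefix $\exists^*\forall^*$ maintain all regular languages.
- Quantifier-free formulas maintain a regular language exactly if its syntactic monoid is a group.
- Positive existential formulas maintain it exactly if its ordered syntactic monoid is in $\mathbf J^+*\mathbf G$.

For the class $\mathsf{UDyn}\Sigma_1$, where existential formulas may use negation, they handled the example above but left the general problem open:

> Which regular languages can be maintained with unary auxiliary relations and existential update formulas?

Our main result answers this question.

**Theorem 1.1.** *Every regular language is in $\mathsf{UDyn}\Sigma_1$. Moreover, each update formula needs at most one quantifier, and the formula for the query bit needs none.*

This strengthens the upper bounds of Hesse and of Barloy et al. By the two characterisations above, neither the quantifier nor negation can be dropped.

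The proof shares its use of modular counters with a technique that Vortmeier and Zeume used for parity queries on graphs [VZ21]. They store modular counters together with the amounts by which a change would alter them. If only boundedly many objects matter at a node, these can be addressed by their rank at that node, and unary relations suffice. We use counters for a problem that does not ask for counting. The objects are the minimal infixes whose product lies in a given ideal of the syntactic monoid. Only boundedly many of them pass through any position, so their counters can be updated. The counters then reveal whether such an infix lies between two positions.

The remaining ingredients have predecessors. Our chains of Green's classes are a variant of the auxiliary relations of [BTVZ26], and resemble the Karnofsky–Rhodes expansion of a monoid (see [RS19]). Postponing a negation to the next update is a known device [ZS17, BTVZ26]. That a *fixed* word or tree has a unary marking from which products along paths are first-order definable follows from factorisation forests [Sim90, Col07]. The task here is to find a marking that the restricted formulas can also update.

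It is natural to ask whether Theorem 1.1 extends to trees with changing labels. Regular tree languages were maintained in [GMS12] using relations of higher arity and built-in functions. We show that unary relations suffice, but that universal quantifiers are now necessary.

**Theorem 1.2.** *Every regular language of binary trees is in $\mathsf{UDyn}\Sigma_2$. Some first-order definable language of binary trees is not in $\mathsf{UDyn}\Sigma_1$, even with arbitrary initialisation.*

**Outline.** Section 2 fixes the setting. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 lists open questions.

## 2. Preliminaries and a short account of unary dynamic programs

We use the setting of [BTVZ26]. An input word over $\Sigma$ is a structure on $\{1,\dots,n\}$ with the order $\le$ and disjoint unary relations $W_\sigma$ for $\sigma\in\Sigma$. Positions in no $W_\sigma$ are *empty*, and are skipped when the word is read. For $\sigma\in\Sigma\cup\{\epsilon\}$, the change $\mathrm{set}_\sigma(p)$ writes $\sigma$ at position $p$.

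A *unary dynamic program* stores finitely many auxiliary relations of arity at most one, including a query bit $q$. For each relation $R$ and each $\sigma$ it has an update formula $\varphi^R_\sigma(x;p)$, where $x$ is absent if $R$ is nullary. This formula is evaluated on the changed input and the old auxiliary relations, and defines the new value of $R$. Initially all positions are empty, and the auxiliary relations are given by first-order formulas. The program *maintains* $L$ if $q$ always tells whether the current word is in $L$.

The class $\mathsf{UDyn}\Sigma_1$ consists of the languages maintained with $\exists^*$-formulas. The class $\mathsf{UDyn}\Sigma_2$ allows $\exists^*\forall^*$-formulas.

Let $M$ be a finite monoid. Write $s\le_{\mathcal R}t$, $s\le_{\mathcal L}t$ and $s\le_{\mathcal J}t$ for $s\in tM$, $s\in Mt$ and $s\in MtM$, respectively. The associated equivalences are Green's relations $\mathcal R$, $\mathcal L$ and $\mathcal J$. We use two standard facts (see [RS09, Appendix A]).

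- **(G1)** If $s\mathrel{\mathcal R}t$ then $as\mathrel{\mathcal R}at$. If $s\mathrel{\mathcal L}t$ then $sa\mathrel{\mathcal L}ta$.
- **(G2)** If $sa\mathrel{\mathcal J}s$ then $sa\mathrel{\mathcal R}s$. If $as\mathrel{\mathcal J}s$ then $as\mathrel{\mathcal L}s$.

The product of a sequence $u$ over $M$ is written $\langle u\rangle$. For $w=w_1\dots w_n$, the expressions $w[i,j]$, $w(i,j]$, $w[i,j)$ and $w(i,j)$ denote the products over the respective intervals. Empty products are $1$. A value is *determined by* some data if it is obtained from them by a function that depends only on $M$.

The following example shows the counting technique in a simple case.

**Example 2.1.** Call $[i,j]$ an *occurrence* if $i<j$, both positions carry $a$, and all positions between them are empty. We want to test whether an occurrence lies strictly between $x$ and $y$.

Let $S$ be the number of occurrences that start strictly between $x$ and $y$. Let $o\in\{0,1\}$ be the number of occurrences $[i,j]$ with $i<y\le j$. The answer is yes exactly if $S>o$, and $o$ can be stored at $y$.

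Now number the occurrences from left to right, and store the parity of each number at the start of its occurrence. Then $S\ge1$ if and only if some parity is stored between $x$ and $y$, and $S\ge 2$ if and only if both are. So the test is a Boolean combination of formulas with one quantifier. A change destroys and creates at most two occurrences, and it shifts the parities of all later occurrences by the same amount.

## 3. Regular languages and existential updates

In this section we prove Theorem 1.1. Fix a finite monoid $M$. We attach to each position of a word $w\in M^n$ an *annotation* from a finite set. Subsection 3.1 defines it, Subsection 3.2 recovers the products of infixes from it, and Subsection 3.3 shows how to maintain it.

### 3.1. Chains and witnesses

Let $u=u_1\dots u_k$ be a sequence over $M$. A position $i$ is a *right drop* of $u$ if $u[1,i]$ is not $\mathcal R$-equivalent to $u[1,i)$. The *right chain* $\rho(u)$ consists of the product $\langle u\rangle$ and the ordered list of pairs $(u[1,i),u_i)$ for the right drops $i$. The positions themselves are not recorded.

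Products of prefixes descend in $\le_{\mathcal R}$, so there are fewer than $|M|$ right drops. Hence there are only finitely many right chains. By (G2), the right drops are exactly the positions where the $\mathcal J$-class of the prefix changes.

Symmetrically, $i$ is a *left drop* if $u[i,k]$ is not $\mathcal L$-equivalent to $u(i,k]$. The *left chain* $\lambda(u)$ consists of $\langle u\rangle$ and the ordered list of the corresponding pairs $(u_i,u(i,k])$.

**Lemma 3.1.** *For all sequences $u,v$ over $M$:*

- *(a) $\rho(uv)$ is determined by $\rho(u)$ and $\rho(v)$.*
- *(b) From $\rho(uv)$ and $\langle u\rangle$ one can tell which right drops of $uv$ lie in $u$. In particular, they determine $\rho(u)$.*
- *(c) $\langle u\rangle$ is determined by its $\mathcal L$-class, $\rho(uv)$ and $\rho(v)$.*

*The mirror images of these statements hold for left chains.*

*Proof.* Let $s=\langle u\rangle$.

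(a) The right drops of $uv$ inside $u$ are those of $u$. Consider a position of $v$ with letter $a$, preceded in $v$ by a prefix with product $t$. It is a right drop of $uv$ exactly if $sta$ is not $\mathcal R$-equivalent to $st$. By (G1), it is then a right drop of $v$. So we go through the pairs $(t,a)$ of $\rho(v)$, and append $(st,a)$ to the list whenever this condition holds. The product is $s\langle v\rangle$.

(b) Let $(t,a)$ be a pair of $\rho(uv)$. If its position lies in $u$, then $s\le_{\mathcal R}ta$. Otherwise $ta<_{\mathcal R}t\le_{\mathcal R}s$, so $s\not\le_{\mathcal R}ta$.

(c) Let $v'$ be the longest prefix of $v$ with $s\langle v'\rangle\mathrel{\mathcal J}s$, and put $r=\langle v'\rangle$. Choose any $s_0$ in the $\mathcal L$-class of $s$. We first find $sr$ and $r$.

The element $sr$ is the last prefix product of $uv$ in the $\mathcal J$-class of $s$. It is therefore the first component of the first pair $(t,a)$ in $\rho(uv)$ with $s_0\not\le_{\mathcal J}ta$. If there is no such pair, it is $\langle uv\rangle$.

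By (G1), for every $m\in M$ we have $sm\mathrel{\mathcal J}s$ if and only if $s_0m\mathrel{\mathcal J}s_0$. Also by (G1), the position following $v'$, if there is one, is a right drop of $v$. So $r$ is the first component of the first pair $(t,a)$ in $\rho(v)$ for which $s_0ta$ is not $\mathcal J$-equivalent to $s_0$. If there is no such pair, $r=\langle v\rangle$.

Finally, $s$ is the only element $s'$ of its $\mathcal L$-class with $s'r=sr$. Indeed, (G2) gives an element $r'$ with $srr'=s$. Since $s'\in Ms$, also $s'rr'=s'$. Hence $s'=s'rr'=srr'=s$. ∎

For a word $w\in M^n$ and a position $x$, put

$$\lambda_x=\lambda(w_1\dots w_{x-1}),\qquad \rho_x=\rho(w_{x+1}\dots w_n).$$

By part (c), the main obstacle to evaluating an infix is finding its place among Green's classes. For this we count minimal infixes.

For $m\in M$, let $I_m=\{s: m\not\le_{\mathcal J}s\}$. This set is closed under multiplication from both sides and does not contain $1$. Two elements are $\mathcal J$-equivalent exactly if they belong to the same sets $I_m$.

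An *$m$-witness* of $w$ is an interval $[i,j]$ with

$$w[i,j]\in I_m,\qquad w(i,j]\notin I_m,\qquad w[i,j)\notin I_m.$$

These are the inclusion-minimal intervals with product in $I_m$. Thus an interval has its product in $I_m$ if and only if it contains an $m$-witness. No $m$-witness contains another, so ordering them by their starts or by their ends gives the same order.

Call $p$ and the left drops of $w_1\dots w_{p-1}$ the *left candidates* of $p$. Call $p$ and the right drops of $w_{p+1}\dots w_n$ its *right candidates*. We address candidates other than $p$ by their rank in $\lambda_p$ or $\rho_p$.

**Lemma 3.2.** *Every $m$-witness containing $p$ starts at a left candidate and ends at a right candidate of $p$. Which pairs of candidates form $m$-witnesses is determined by $\lambda_p$, $w_p$ and $\rho_p$.*

*Proof.* Let $[i,j]$ be an $m$-witness with $i<p\le j$. If $i$ were not a left drop, then $w[i,p)\mathrel{\mathcal L}w(i,p)$. By (G1) this gives $w[i,j]\mathrel{\mathcal L}w(i,j]$, although only one of the two lies in $I_m$. The argument for $j$ is symmetric.

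Now let $i<p<j$ be candidates with pairs $(a,t)$ and $(t',a')$. The three products in the definition of a witness are $at\,w_p\,t'a'$, $t\,w_p\,t'a'$ and $at\,w_p\,t'$. If $i=p<j$, they are $w_pt'a'$, $t'a'$ and $w_pt'$. The case $i<p=j$ is symmetric. If $i=p=j$, they are $w_p$, $1$ and $1$. ∎

Let $c_m(x)$ be the number of $m$-witnesses that start before $x$, taken modulo $|M|$. The *annotation* of $x$ is

$$A_w(x)=\big(w_x,\ \lambda_x,\ \rho_x,\ (c_m(x))_{m\in M}\big).$$

It ranges over a finite set $\Gamma$ that depends only on $M$.

### 3.2. Evaluating infixes

The product of an infix can be recovered from the annotations at its borders and the *set* of annotations inside it. Their order and multiplicities are not needed.

**Proposition 3.3.** *For $x<y$, the product $w(x,y)$ is determined by $A_w(x)$, $A_w(y)$ and $\{A_w(z):x<z<y\}$.*

*Proof.* Let $s=w(x,y)$. We find its $\mathcal J$-class, then its $\mathcal L$-class, and then $s$.

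Fix $m\in M$. Let $S$ be the number of $m$-witnesses that start strictly between $x$ and $y$. Let $o$ be the number of $m$-witnesses $[i,j]$ with $i<y\le j$.

List the $m$-witnesses that start before $y$ from left to right. The last $S$ of them are those starting after $x$. The last $o$ of them are those ending at or after $y$. Hence

$$s\in I_m\iff S>o.$$

By Lemma 3.2, $o$ is determined by $A_w(y)$. Distinct $m$-witnesses have distinct starts, and $\lambda_y$ has fewer than $|M|$ pairs, so $o<|M|$. It therefore suffices to find $\min(S,|M|)$.

Again by Lemma 3.2, $A_w(z)$ tells whether an $m$-witness starts at $z$. At consecutive starts, $c_m$ takes consecutive values modulo $|M|$. So $\min(S,|M|)$ equals the number of distinct values $c_m(z)$ at starts $z$ with $x<z<y$. This number can be read from the given set. Doing this for every $m$ yields the $\mathcal J$-class of $s$.

The element $s$ is the product of a suffix of $w_1\dots w_{y-1}$. The $\mathcal L$-classes of all such products are the class of $1$ and the classes of $at$ for the pairs $(a,t)$ in $\lambda_y$. By (G2), these lie in pairwise different $\mathcal J$-classes. So we obtain the $\mathcal L$-class of $s$.

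Finally, apply Lemma 3.1(c) with $u=w_{x+1}\dots w_{y-1}$ and $v=w_y\dots w_n$. We have $\rho(uv)=\rho_x$, and $\rho(v)$ is determined by $w_y$ and $\rho_y$ by Lemma 3.1(a). ∎

### 3.3. Maintaining the annotation

We next show that the same information suffices to update the annotation.

**Proposition 3.4.** *Let $w'$ result from $w$ by writing $b\in M$ at position $p$. Then $A_{w'}(x)$ is determined by*

- *the letter $b$ and the relative order of $x$ and $p$,*
- *the annotations $A_w(x)$ and $A_w(p)$, and*
- *the set of all $A_w(z)$ with $z$ strictly between $x$ and $p$.*

*Proof.* If $x\ne p$, Proposition 3.3 gives the product of the letters strictly between $x$ and $p$. The new letter at $x$ is known. We treat the chains and the counters in turn.

*Updating the chains.* If $x\ge p$, then $\rho_x$ is unchanged. Let $x<p$ and $u=w_{x+1}\dots w_{p-1}$. Lemma 3.1(b) gives $\rho(u)$ from $\rho_x$ and $\langle u\rangle$. Lemma 3.1(a) then gives the new right chain from $\rho(u)$, $b$ and $\rho_p$. Left chains are symmetric.

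*Updating the counters.* The $m$-witnesses that do not contain $p$ are the same in $w$ and $w'$. So $c_m(x)$ changes by $D'-D$, where $D$ and $D'$ count the $m$-witnesses of $w$ and $w'$ that contain $p$ and start before $x$.

The chains $\lambda_p$ and $\rho_p$ are the same in both words. Lemma 3.2, applied once with $w_p$ and once with $b$, lists the old and new witnesses through $p$ as pairs of candidates. It remains to decide which left candidates lie before $x$.

- If $x>p$, all of them do.
- If $x=p$, all except $p$ do.
- If $x<p$, these are the left drops of $w_1\dots w_{p-1}$ outside the suffix $w_x\dots w_{p-1}$. This suffix has the known product $w_x\,w(x,p)$, so the mirror image of Lemma 3.1(b) identifies them. ∎

The new annotation may depend on the *absence* of some annotation between $x$ and $p$, which an existential formula cannot express. The program therefore stores the data listed in Proposition 3.4, and decodes them during the next update.

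*Proof of Theorem 1.1.* Let $L=h^{-1}(F)$ for a morphism $h:\Sigma^*\to M$ into a finite monoid and a set $F\subseteq M$. We regard the input as a word $w\in M^n$, with $1$ at the empty positions.

The program has unary relations $\mathrm{Own}_\gamma$, $\mathrm{Chg}_\gamma$ and $\mathrm{Btw}_\gamma$ for $\gamma\in\Gamma$, relations $\mathrm{Let}_\tau$ for $\tau\in\Sigma\cup\{\epsilon\}$, and relations $\mathrm{Before}$ and $\mathrm{After}$. At each position they encode the data of Proposition 3.4 for the most recent change.

These data range over a finite set. So for each $\gamma$ there is a Boolean combination $\alpha_\gamma(x)$ of atoms $R(x)$ stating that the data stored at $x$ yield the annotation $\gamma$. The invariant is

$$\alpha_\gamma(x)\text{ holds}\iff A_w(x)=\gamma\text{ for the current word }w.$$

The update formulas for $\mathrm{set}_\sigma(p)$ are

$$\begin{aligned}
\varphi_\sigma^{\mathrm{Own}_\gamma}(x;p)&:=\alpha_\gamma(x), &\qquad \varphi_\sigma^{\mathrm{Before}}(x;p)&:=x<p,\\
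\varphi_\sigma^{\mathrm{Chg}_\gamma}(x;p)&:=\alpha_\gamma(p), & \varphi_\sigma^{\mathrm{After}}(x;p)&:=p<x,
\end{aligned}$$

$$\varphi_\sigma^{\mathrm{Btw}_\gamma}(x;p):=\exists z\,\big((x<z<p\ \vee\ p<z<x)\wedge\alpha_\gamma(z)\big).$$

The formula for $\mathrm{Let}_\tau$ is true if $\tau=\sigma$ and false otherwise. By Proposition 3.4, these formulas preserve the invariant.

In the initial word $1^n$, all positions have the same annotation $\gamma_0$. We let $\mathrm{Own}_{\gamma_0}$, $\mathrm{Chg}_{\gamma_0}$ and $\mathrm{Let}_\epsilon$ contain all positions, and leave the other unary relations empty. Each position $x$ then holds the data it would receive from the void change $\mathrm{set}_\epsilon(x)$, so the invariant holds. The bit $q$ is initially true exactly if $1\in F$.

The chains in $A_w(p)$ include the products $w[1,p)$ and $w(p,n]$. Let $\Gamma_\sigma$ be the set of annotations for which $w[1,p)\,h(\sigma)\,w(p,n]\in F$. Then

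$$\varphi^q_\sigma(p):=\bigvee_{\gamma\in\Gamma_\sigma}\alpha_\gamma(p)$$

updates the query bit without quantifiers. ∎

## 4. Regular tree languages and quantifier alternation

The input is now a labelled tree in which every node has at most one left and at most one right child. Its shape is fixed. It is given by the two child relations and the reflexive ancestor order $\preceq$, with the root as least element.

Initially all nodes carry a fixed label, and $\mathrm{set}_\sigma(p)$ relabels node $p$. The initial auxiliary relations may depend on the shape of the tree. For the upper bound they are computable in linear time. For the lower bound they are arbitrary.

Theorem 1.2 follows from Propositions 4.1 and 4.3.

### 4.1. Maintaining regular tree languages

A node has a unique path towards the root, so left chains still make sense. Right chains do not, and we use a universal quantifier in their place.

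**Proposition 4.1.** *Every regular language of binary trees is in $\mathsf{UDyn}\Sigma_2$.*

*Proof.* Fix a deterministic bottom-up automaton with state set $Q$, and let $\mathrm{st}(x)$ be its state at node $x$. Let $M$ be the monoid of maps $Q\to Q$ with $st=s\circ t$.

For a node $x$ other than the root, let $e(x)\in M$ send a state at $x$ to the resulting state at its parent. This map depends on the label of the parent and the state of the sibling, if there is one. For the root, let $e(x)=1$.

The *path word* of $x$ is the sequence of all $e(y)$ with $y\preceq x$, from top to bottom. Let $\lambda_x$ now denote its left chain. The program stores $\mathrm{st}(x)$, $e(x)$ and $\lambda_x$ in unary relations.

*Evaluating paths.* For $z\preceq x$, let $e(z,x)$ be the product of the $e(y)$ with $z\prec y\preceq x$. We claim that $e(z,x)=s$ is definable by an $\exists^*\forall^*$-formula for each $s\in M$.

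By the mirror image of Lemma 3.1(c), there is a function $g$ such that $e(z,y)=g(R,\lambda_z,\lambda_y)$ whenever $z\preceq y$ and $R$ is the $\mathcal R$-class of $e(z,y)$. Extend $g$ arbitrarily to all arguments.

The formula is a disjunction over all $k<|M|$ and all sequences $R_0,\dots,R_k$ of $\mathcal R$-classes. It existentially quantifies nodes $y_1,\dots,y_k$. Put

$$v(y)=g(R_{i(y)},\lambda_z,\lambda_y),\qquad\text{where } i(y)=|\{j:y_j\preceq y\}|.$$

The value of $v(y)$ can be tested without quantifiers. The formula requires that $z\preceq x$, $v(z)=1$ and $v(x)=s$. It also requires $v(y')=v(y)e(y')$ for all nodes $y,y'$ on the path from $z$ to $x$ with $y'$ a child of $y$.

These conditions imply $e(z,x)=s$ by induction along the path. Conversely, if $e(z,x)=s$, they hold when the $y_j$ are the right drops on this path and the $R_j$ are the successive $\mathcal R$-classes. This proves the claim.

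*Relabelling a node $p$.* The new state $\mathrm{st}'(p)$ follows from the new label and the states of the children of $p$.

If $x\preceq p$, the path word of $x$ is unchanged, and $\mathrm{st}'(x)=e(x,p)(\mathrm{st}'(p))$. This includes the root, and so gives the query bit.

If $x\not\preceq p$, the state at $x$ is unchanged. There is a unique $y\preceq x$ such that $y\not\preceq p$ and the parent $z$ of $y$ satisfies $z\preceq p$. The path word of $x$ can change only at $y$. The new letter $e'(y)$ follows from the current label of $z$ and the new state of the sibling of $y$, if there is one. By the mirror images of Lemma 3.1(a) and (b), the new chain at $x$ is determined by $\lambda_z$, $e'(y)$, $\lambda_x$ and $e(y,x)$.

Each case existentially quantifies a bounded number of nodes and uses the path formulas only positively. The absence of a child is a universal statement. Since $\exists^*\forall^*$-formulas are closed under conjunction, disjunction and existential quantification, all updates have the required form. ∎

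### 4.2. An inexpressibility result for existential updates

Let $L_{\mathrm{turn}}$ be the following language over $\{0,a,b,\mathsf s,\mathsf t\}$, where $0$ is the initial label. A tree belongs to it if it has nodes $z\prec p$ labelled $\mathsf s$ and $\mathsf t$ such that the topmost node labelled $a$ or $b$ between them exists and is labelled $a$. This language is first-order definable, and hence regular.

The idea is that placing $\mathsf t$ selects a path. One existential update cannot tell every node on this path which letter comes next.

We first describe what existential formulas see along a path. Fix $r\in\mathbb N$, a tree with finitely many unary and nullary relations, and a path $P$ from the root to a leaf. Add $P$ as a further unary relation.

The *cut type* of a node $g\in P$ consists of two sets of isomorphism types of substructures with at most $r$ elements. The first contains those found outside the subtree of $g$. The second contains those found among the proper descendants of $g$. As $g$ moves down $P$, the first set grows and the second shrinks. The number of changes of cut type is therefore bounded in terms of $r$ and the schema.

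The *window* of $y\in P$ consists of $y$ and the $r+1$ nearest nodes of $P$ on either side. It is *plain* if all these $2r+3$ nodes exist and each has a left child and no right child.

**Lemma 4.2.** *Let $y,y'\in P$ have plain windows. Suppose that corresponding nodes of the windows belong to the same unary relations, and that all nodes of both windows have the same cut type. Then $y$ and $y'$ satisfy the same existential formulas with at most $r$ quantifiers.*

*Proof.* Suppose such a formula holds at $y$, with a set $W$ of at most $r$ values for its quantified variables. The window of $y$ contains nodes $g^-\prec y\prec g^+$ outside $W$. Let $h^-$ and $h^+$ be the corresponding nodes in the window of $y'$.

As the window is plain, $W\cup\{y\}$ splits into three parts. The upper part lies outside the subtree of $g^-$, the middle part lies on $P$ strictly between $g^-$ and $g^+$, and the lower part lies below $g^+$.

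Move the middle part to the corresponding nodes around $y'$. By equality of cut types, the upper part has an isomorphic copy outside the subtree of $h^-$, and the lower part has one below $h^+$.

Both before and after the move, no child relation holds between different parts. A middle node is an ancestor of every lower node. An upper node is an ancestor of a middle or lower node exactly if it lies on $P$. No other ancestor relations hold between different parts. So all atomic formulas are preserved, and the formula holds at $y'$. The converse is symmetric. ∎

**Proposition 4.3.** *$L_{\mathrm{turn}}$ is not in $\mathsf{UDyn}\Sigma_1$, even with arbitrary initialisation.*

*Proof.* Suppose that some program maintains $L_{\mathrm{turn}}$. Let $r$ exceed the number of quantifiers in each of its update formulas.

A *block* is a downward path of $4r+5$ nodes, each with only a left child, followed by a node with two children. These two children are the *exits* of the block. The middle one of the $4r+5$ nodes is its *centre*.

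Build a tree from $N$ levels of blocks. Below each exit of the first $N-1$ levels attach a new block, and below each exit of the last level attach a leaf. Use changes to label all left exits $a$ and all right exits $b$.

In the resulting state, the *colour* of a block lists the unary auxiliary relations of each of its first $4r+5$ nodes. The number $C$ of possible colours does not depend on $N$.

Choose a path $P$ from the root downwards as follows. In the $k$-th block of any given colour along $P$, take the exit labelled $a$ if $k$ is odd, and the exit labelled $b$ otherwise. Let $p$ be the leaf reached, and apply $\mathrm{set}_{\mathsf t}(p)$.

Let $\mathfrak A$ consist of the changed input and the old auxiliary relations. Let $\mathfrak B$ consist of the changed input and the new auxiliary relations. The cut types in $\mathfrak A$ and $\mathfrak B$ change at most $\kappa$ times in total along $P$, where $\kappa$ does not depend on $N$.

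Take $N=(\kappa+1)(C+1)$. Then $P$ passes through $C+1$ consecutive blocks on which both cut types are constant. Two of them have the same colour. Choose such a pair with no further block of this colour between them, and let $z,z'$ be their centres. The path takes different exits in these two blocks.

Since $p$ is the only node labelled $\mathsf t$, each unary auxiliary relation of $\mathfrak B$ is definable in $\mathfrak A$ by an existential formula with at most $r$ quantifiers. Apply Lemma 4.2 in $\mathfrak A$ to corresponding nodes within distance $r+1$ of $z$ and $z'$. It shows that the windows of $z$ and $z'$ agree on all unary relations of $\mathfrak B$. A second application, now in $\mathfrak B$, shows that $z$ and $z'$ satisfy the same existential formulas with at most $r$ quantifiers.

The query bit after a change $\mathrm{set}_{\mathsf s}(x)$ is given by such a formula in $x$, because the changed labels are quantifier-free definable from $x$ and the old labels. So the program answers alike after $\mathrm{set}_{\mathsf s}(z)$ and after $\mathrm{set}_{\mathsf s}(z')$. Exactly one of the two resulting trees is in $L_{\mathrm{turn}}$, a contradiction. ∎

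## 5. Conclusion

With unary auxiliary relations, a single existential quantifier maintains every regular language. Quantifier alternation therefore adds nothing for regular properties of words. For regular properties of trees it does, and the prefix $\exists^*\forall^*$ suffices. Two questions remain.

**Open question.** Is there a word language, necessarily non-regular, that is in $\mathsf{UDyn}\Sigma_2$ but not in $\mathsf{UDyn}\Sigma_1$?

**Open question.** Which regular tree languages are in $\mathsf{UDyn}\Sigma_1$?
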